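\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}{\noindent{\it Proof: }}{\hfill\rule{1.5ex}{1.5ex}\medskip}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bS}{\mathbf{\Sigma}}
\newcommand{\bT}{\mathbf{\Theta}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bxi}{\boldsymbol{\xi}}

\begin{document}
\title{The Price of Darkness - Sum Capacity of Blind Interference Alignment to within a Constant Gap}
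\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We approximate, at every SNR, the sum capacity of the Rayleigh block fading broadcast channel with $M$ transmit antennas, $K$ receivers that switch blindly among at least $M$ antenna modes, and no channel knowledge at the transmitter. With total power $P$ and a suitable coherence time, the sum capacity is $D\log(1+P/D)$, where $D=\frac{MK}{M+K-1}$, to within a universal constant per user. For $M=K$, the known bounds leave a gap of order $\log K$ per user, and we improve both of them. A randomized alignment scheme avoids the noise amplification of the Wang--Gou--Jafar scheme. A new outer bound, valid for all codes, switching patterns and coherence times, shows that a blind transmitter must in effect divide its power among its users. As a consequence, for $M\geq K$ the least power that gives every user a fixed rate is of order $K$, whereas the original scheme needs order $K^2$. The results also hold for the $M\times K$ $X$ network.
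\end{abstract}

\section{Introduction}

A multi-antenna transmitter that knows its channels gains in two ways. It can serve many users at once, and it can focus its energy on each of them. With $M=K$ antennas and users in Rayleigh fading, it achieves a sum rate of at least $K\log(1+P/e)$ \cite{VJG}. A fixed total power then gives a fixed rate to every user, however many there are.

Blind interference alignment shows that much of the first gain survives without channel state information at the transmitter (CSIT). Jafar \cite{Jafar} found that differences between the users' coherence patterns can align interference. Wang, Gou and Jafar \cite{WGJ} created such patterns by switching reconfigurable receive antennas, and achieved
\[
D=\frac{MK}{M+K-1}
\]
degrees of freedom (DoF). This meets the bound obtained by replicating a receiver $M$ times \cite{WSK,LuJafar}. The DoF theory has since been extended to MIMO receivers \cite{YJK}, cellular networks \cite{Cellular} and networks with side information \cite{LuJafar}.

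DoF do not tell us how much power these gains cost. The cost is high for the scheme of \cite{WGJ}, because a receiver subtracts $K-1$ noisy measurements of interference. Applying Jensen's inequality to \cite[Theorem 2]{WGJ}, its sum rate is at most
\begin{equation}\label{eq:old}
D\log\Big(1+\frac{P}{DK}\Big)+\log(1+P)\leq \sqrt P+\log(1+P).
\end{equation}
Thus a fixed rate per user requires power of order $K^2$. Power allocation within this scheme is studied in \cite{WPRC}. On the other side, receiver replication only gives the outer bound $D\log(1+P)+O(K)$, which leaves open the possibility that constant power suffices. Aligned images bounds \cite{DJ} allow $o(\log P)$ errors and do not address this question. Lu and Jafar \cite{LuJafar} list finite SNR performance among the outstanding difficulties of the subject. We therefore ask: \emph{what is the capacity of a blind network, as opposed to its DoF?}

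We show that the answer is $D\log(1+P/D)+O(K)$. Its main features are the following.
\begin{enumerate}
\item The gap per user does not depend on $M$, $K$, the number of modes or the SNR. To our knowledge this is the first such approximation for blind interference alignment.
\item Noise amplification by a factor of $K$ is not inherent. For $M=K$ our scheme keeps all $D$ DoF and saves a factor of order $K$ in power.
\item No further saving of unbounded size is possible. The outer bound covers nonlinear codes and arbitrary coherence patterns, which may differ between users as in \cite{Jafar}.
\item A fixed rate for each of $K$ users requires power proportional to $K$, with any number of antennas. Thus the second gain of CSIT cannot be recovered blindly.
\item As in \cite{WGJ}, the transmit antennas need not cooperate, and the receivers remove the interference without using channel values.
\end{enumerate}

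Most of the work is in the outer bound. We build one observer that acquires only $O(P)$ nats per channel use about the transmitted signal, and yet learns nearly everything that any blind receiver can decode. The strategy resembles that of Katz and Trevisan \cite{KT} for locally decodable codes. Revealing random observations until further information has little effect is known as pinning \cite{Montanari,RT}. Our comparison with Gaussian laws is related to Stein kernel bounds \cite{LNP} and martingale embeddings \cite{EMZ}. The achievable scheme keeps the alignment block of \cite{WGJ}. Generic coefficients are used in \cite{LuJafar} to secure rank. Here random coefficients control a determinant, through an estimate due to Barvinok \cite{Barvinok}.

\section{System model}\label{sec:model}

The transmitter has $M\geq2$ antennas. Each of the $K$ receivers has one antenna with $N\geq M$ preset modes. The channel of receiver $k$ in mode $m$ is $\bh^{[k]}(m)\in\mathbb{C}^{1\times M}$. It is constant over coherence blocks of $T_c$ slots, and its entries are i.i.d.\ $\CN(0,1)$ across antennas, modes, users and blocks. This is the model of \cite{WGJ} with the Rayleigh block fading of \cite{LuJafar}. Receiver $k$ observes
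\[
y^{[k]}(t)=\bh^{[k]}(m^{[k]}(t))\,\mathbf{x}(t)+z^{[k]}(t),\qquad z^{[k]}(t)\sim\CN(0,1).
\]
The switching patterns $m^{[k]}(t)$ are part of the code and do not depend on the channel values. Each receiver knows its own channels, and there is no CSIT.

A code of length $n$ maps independent uniform messages $\cW=(W_1,\ldots,W_K)$ of rates $R_1,\ldots,R_K$ to $\bX=[\mathbf{x}(1),\ldots,\mathbf{x}(n)]\in\mathbb{C}^{M\times n}$, with $\E\|\bX\|^2\leq nP$. The sum capacity $C_\Sigma$ is the supremum of $R_\Sigma=\sum_kR_k$ over sequences of codes with vanishing error probability.

For a given receiver, call a maximal set of slots with the same block and mode a \emph{cell}. The cells partition $\{1,\ldots,n\}$, and the cells $S$ have independent channels $\bh_S\sim\CN(0,\bI)$. Let $\bX_S$ be the columns of $\bX$ in $S$, and let $\bH=(\bh_S)_S$. We write $\bH\circ\bX$ for the row vector that equals $\bh_S\bX_S$ on each cell $S$. Then
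\begin{equation}\label{eq:channel}
\by=\bH\circ\bX+\bz .
\end{equation}
Our outer bounds allow each user an arbitrary partition.

Logarithms are natural, $\|\cdot\|$ is the Frobenius norm, $\KL$ is relative entropy, and $\gamma<0.58$ is Euler's constant. The covariance of a centered row vector $\mathbf{v}$ is $\E\,\mathbf{v}^\dag\mathbf{v}$. Note that $1\leq D\leq\min(M,K)$. For an $M\times M$ matrix $\mathbf{F}$ with i.i.d.\ $\CN(0,1)$ entries, and $\psi$ the digamma function, the Wishart formula gives
\begin{equation}\label{eq:wishart}
\E\log\det\mathbf{F}^\dag\mathbf{F}=\sum_{i=1}^M\psi(i)=M(\psi(M+1)-1)\geq M(\log M-1).
\end{equation}

\section{Sum Capacity of the $K$ User $M\times1$ MISO BC}

The following theorem is our main result.

\begin{theorem}\label{thm:main}
For the channel of Section \ref{sec:model}, with any $N\geq M\geq2$, $K\geq1$ and $P>0$,
\[
D\log\Big(1+\frac PD\Big)-3K\;\leq\;C_\Sigma\;\leq\;D\log\Big(1+\frac PD\Big)+15K .
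\]
The upper bound holds for every $T_c$. The lower bound holds when $T_c$ is a multiple of $T=M^K(M+K-1)$.
\end{theorem}

This section proves the lower bound. Sections \ref{sec:observer} and \ref{sec:outer} prove the upper bound.

\subsection{The Key to Avoiding Noise Amplification - A Balanced Random Matrix}

In an alignment block, a data vector is repeated while its own user changes modes and the other users do not. Alignment is unaffected if each repetition is multiplied by a different coefficient. We choose these coefficients at random, and spread them so that every receiver must invert a matrix of the following kind.

\begin{lemma}\label{lem:det}
Let $\bB$ be a $T\times T$ matrix with independent entries $\CN(0,s_{ij})$, where $(s_{ij})$ is doubly stochastic. Then $\E\log|\det\bB|^2\geq-(1+\gamma)T$.
\end{lemma}

\begin{proof}
We follow \cite{Barvinok}. Let $f_i$ be the expectation of $|\det\bB|^2$ given the first $i$ rows. Given the first $i-1$ rows, $f_i$ is a positive semidefinite Hermitian form in a Gaussian vector. So $f_i=\sum_la_l|g_l|^2$, with $g_l\sim\CN(0,1)$, $a_l\geq0$ and $\sum_la_l=f_{i-1}$. Since $\E\log|g_l|^2=-\gamma$, concavity gives $\E\log f_i\geq\E\log f_{i-1}-\gamma$. Finally, $f_0$ is the permanent of $(s_{ij})$. By the Egorychev--Falikman theorem \cite{EF}, the permanent of a doubly stochastic matrix is at least $T!/T^T\geq e^{-T}$.
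\end{proof}

\subsection{Example: 2 User $2\times1$ MISO BC}

Give three slots to each mode pair $(1,1),(2,1),(1,2),(2,2)$. User 1 sends two data vectors over the pairs $\{(1,1),(2,1)\}$ and two over $\{(1,2),(2,2)\}$. User 2 does the same over $\{(1,1),(1,2)\}$ and $\{(2,1),(2,2)\}$. This makes 16 symbols in 12 slots. Receiver 1 sees 8 desired and 4 interfering scalars, multiplied on the right by
\[
\left[\begin{array}{cccc}
\bT_1&0&0&0\\ 0&\bT_2&0&0\\ 0&0&\bT_3&0\\ 0&0&0&\bT_4\\ \hline
\bT_5&0&\bT_6&0\\ 0&\bT_7&0&\bT_8
\end{array}\right],
\]
where the $2\times3$ coefficient blocks have i.i.d.\ $\CN(0,\frac13)$ entries. After the interference rows are divided by $\sqrt2$, the variances in every row and every column sum to one, and Lemma \ref{lem:det} applies.

\subsection{$K$ User $M\times1$ MISO BC}

\noindent{\bf Step 1: Design the Supersymbol}

Let $b=M+K-1$. Assign $b$ slots to each point $\mathbf{m}\in\{1,\ldots,M\}^K$, for a total of $T$ slots. In these slots receiver $k$ uses mode $m_k$. A \emph{line of user $k$} is a set of $M$ points that agree outside coordinate $k$. Each point lies on one line of each user.

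\medskip\noindent{\bf Step 2: Design the Beamforming Matrices}

Each line $\ell$ carries an $M\times M$ matrix $\mathbf{U}_\ell$ of i.i.d.\ $\CN(0,\rho)$ symbols for its user. For each $\mathbf{m}\in\ell$, draw an independent $M\times b$ matrix $\bT_{\ell,\mathbf{m}}$ with i.i.d.\ $\CN(0,1/b)$ entries. In the slots of $\mathbf{m}$, transmit
\[
\sum_{\ell\ni\mathbf{m}}\mathbf{U}_\ell\bT_{\ell,\mathbf{m}} .
\]
Let $\omega=\sum\|\bT_{\ell,\mathbf{m}}\|^2/(KM^{K+1})$, so that $\E\omega=1$. The power per slot is $\rho MD\omega$, and we set $\rho=P/(MD\omega)$.

\medskip\noindent{\bf Step 3: Zero-Force the Interference}

Receiver $k$ sees $\mathbf{U}_\ell$ through the vectors $\bh^{[k]}(m_k)\mathbf{U}_\ell\in\mathbb{C}^{1\times M}$. A line of its own gives $M$ such vectors. A line of another user gives only one, since $m_k$ is constant on it. There are thus $r=M^{K+1}$ desired scalars and $(K-1)M^K$ interfering scalars, which is $T$ in all. Note that $r/T=D/K$.

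Collect these scalars in a row vector $\mathbf{v}$, with the interfering ones multiplied by $\sqrt M$. The received supersymbol is $\mathbf{v}\bB_k+\bz$, where $\bB_k$ depends only on the $\bT$'s and has independent entries. A desired row has $b$ nonzero entries of variance $1/b$. An interfering row has $Mb$ nonzero entries of variance $1/(Mb)$. The variances in a column sum to $\frac Mb+\frac{(K-1)M}{Mb}=1$. So Lemma \ref{lem:det} applies, and in particular $\bB_k$ is almost surely invertible.

The receiver multiplies by $\bB_k^{-1}$ and keeps the desired coordinates. Their noise covariance $\mathbf{C}_k$ is the desired principal block of $(\bB_k\bB_k^\dag)^{-1}$. If $\bB_k'$ consists of the interfering rows, Jacobi's identity gives
\[
\det\mathbf{C}_k=\det(\bB_k'\bB_k'^\dag)\,/\,|\det\bB_k|^2 .
\]
By the inequalities of Hadamard and Jensen, $\E\log\det(\bB_k'\bB_k'^\dag)\leq0$ and $\E\log\omega\leq0$. Hence $\chi_k=\log\omega+\frac1r\log\det\mathbf{C}_k$ has mean at most $(1+\gamma)K/D$. Fix a choice of the $\bT$'s with $\frac1K\sum_k\chi_k\leq(1+\gamma)K/D$.

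Given the channel, the covariance of the desired scalars is block diagonal. Each block is $\rho$ times the Gram matrix of the $M$ mode vectors. By \eqref{eq:wishart}, its expected log determinant is at least $r(\log(\rho M)-1)$. For an $r\times r$ matrix $\mathbf{A}\succeq0$ we have $\det(\bI+\mathbf{A})^{1/r}\geq1+(\det\mathbf{A})^{1/r}$, and $x\mapsto\log(1+e^x)$ is convex. Coding over many blocks therefore achieves
\[
R_k\geq\frac DK\log\Big(1+\frac PDe^{-1-\chi_k}\Big).
\]
Summing over $k$ and using convexity again,
\begin{equation}\label{eq:inner}
C_\Sigma\geq D\log\Big(1+\frac PDe^{-1-(1+\gamma)K/D}\Big)\geq D\log\Big(1+\frac PD\Big)-D-(1+\gamma)K .
\end{equation}
Since $D\leq K$, the lower bound of Theorem \ref{thm:main} follows.

\medskip\noindent{\it Remark:} Time sharing over relabelings of the users makes their rates equal. Also, antenna $i$ only needs row $i$ of each $\mathbf{U}_\ell$. If the antennas are separate transmitters of power $P/M$, each receiver sees a multiple access channel with the same sum rate. Since cooperation cannot reduce capacity, Theorem \ref{thm:main} holds for the $M\times K$ $X$ network too.

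\section{A Common Observer for All Blind Receivers}\label{sec:observer}

In this section $\cW$ is any finite-valued random variable and $\bX\in\mathbb{C}^{M\times n}$ is a function of it. \emph{Side information} means any random vector jointly distributed with $\cW$. Each new channel or noise is generated with fresh randomness. For side information $U$, put
\[
\bar\bX_U=\E[\bX|U],\qquad \bG_U=\E\big[(\bX-\bar\bX_U)^\dag(\bX-\bar\bX_U)\,\big|\,U\big]\in\mathbb{C}^{n\times n}.
\]

\begin{theorem}\label{thm:observer}
Let $J\geq12$ be an integer, let $\epsilon_J=250J2^{-J}$, and let $p>0$. Suppose $\E\|\bX-\bar\bX_{U_0}\|^2\leq np$. Then there is side information $U$, which includes $U_0$, such that
\[
I(U;\cW|U_0)\leq3\cdot2^Jnp
\]
and the following holds. For every channel \eqref{eq:channel} and every function $W$ of $\cW$ with $\eta=H(W|\by,\bH,U_0)\leq n/2$,
\[
H(W|U)\leq\eta+\epsilon_Jn .
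\]
\end{theorem}

The same $U$ serves all partitions, and no constant depends on $M$.

\subsection{The Key to the Outer Bound - Only Two Moments Matter}

For $\mathbf{A},\bB\succeq0$, let $d(\mathbf{A},\bB)=\min\{\|\mathbf{F}-\bB^{1/2}\|:\mathbf{F}^\dag\mathbf{F}=\mathbf{A}\}$ be the Bures distance. Define the \emph{influence} of further side information $V$ as
\[
\Delta(V|U)=\E\big[\|\bar\bX_{U,V}-\bar\bX_U\|^2+d^2(\bG_{U,V},\bG_U)\big].
\]
We will often use the law of total variance,
\begin{equation}\label{eq:variance}
\bG_U=\E\big[\bG_{U,V}+(\bar\bX_{U,V}-\bar\bX_U)^\dag(\bar\bX_{U,V}-\bar\bX_U)\,\big|\,U\big].
\end{equation}
The next lemma says that if a receiver's message and observation have little influence, then the observation looks like Gaussian noise even when the message is known.

\begin{lemma}\label{lem:diffusion}
Let $W$ be a function of $\cW$, and let $\bQ\succeq\bI$ be a function of $U$. Fix a partition, and obtain $\bS$ from $\bG_U$ by setting the entries that join different cells to zero. For $0\leq s\leq1$ let
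\[
\by=\bH\circ\bX+\bz,\qquad V_s=(\sqrt s\,\bH,\ \sqrt s\,\bH\circ\bX+\bz'),\qquad\Delta_s=\Delta(W,V_s|U),
\]
where $\bz\sim\CN(0,\bQ)$ and $\bz'\sim\CN(0,\bQ-\bI/2)$. Then
\begin{equation}\label{eq:coarse}
\E\,\KL\big(P_{\by|\bH,U,W}\,\big\|\,\CN(\bH\circ\bar\bX_U,\bS+\bQ)\big)\leq2\int_0^1\Delta_s\,ds .
\end{equation}
Moreover, for $u>0$, $0<\delta\leq1$ and fresh noise $\bxi\sim\CN(0,u\bS)$,
\begin{equation}\label{eq:fine}
h(\by+\bxi|\bH,U,W)-h(\by|\bH,U,W)\leq\frac{nu}\delta+2\int_{1-\delta}^1\Delta_s\,ds .
\end{equation}
\end{lemma}

The proof uses two published facts.
\begin{itemize}
\item[(A)] \cite[Corollary 3.7]{BS}, extending a theorem of Gy\"ongy. Let $\zeta_s=\zeta_0+\int_0^s\sigma_t\,dB_t$ in $\mathbb{R}^d$, with $B$ a Brownian motion and $\sigma$ bounded and adapted. Put $a(s,x)=\E[\sigma_s\sigma_s^\top|\zeta_s=x]$. There is a continuous martingale $\tilde\zeta$ with covariation $a(s,\tilde\zeta_s)ds$ such that $\tilde\zeta_s$ has the law of $\zeta_s$ for each $s$.
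\item[(B)] \cite[Theorem 18.12]{Kallenberg}. If a continuous martingale has covariation $\phi_s\phi_s^\top ds$ with $\phi$ progressive, then on an extension of the filtered space its increments are $\phi_s\,d\tilde B_s$ for a Brownian motion $\tilde B$.
\end{itemize}

\begin{proof}
Fix the values of $U$ and $W$, and average over them at the end. Let $\bH_s$ be a standard complex Brownian motion, and let $\mathbf{q}_s=\bH_s\circ\bX+\bz'$. The martingale $(\bH_s,\mathbf{q}_s)$ has the law of $V_s$ at time $s$. In cell $S$ its increment is $d\bh_S[\bI,\ \bX_S]$. The increments are circularly symmetric, and distinct cells have zero covariation. Given the current value of the martingale, the expected covariation rate in cell $S$ is
\[
\begin{bmatrix}\bI&\bar\bX'_S\\ \bar\bX_S'^\dag&\bar\bX_S'^\dag\bar\bX'_S+\bG'_{SS}\end{bmatrix},
\]
where $\bar\bX'=\bar\bX_{U,W,V_s}$ and $\bG'=\bG_{U,W,V_s}$ are bounded functions of that value. Choose $\mathbf{F}$ measurably with $\mathbf{F}^\dag\mathbf{F}=\bG'$ and $\|\mathbf{F}-\bG_U^{1/2}\|=d(\bG',\bG_U)$. By (A) and (B), we may replace the martingale by one that has the same law at each time and satisfies
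\[
d\mathbf{q}_S=d\bh_S\,\bar\bX'_S+d\mathbf{b}_S\,\mathbf{F}_S .
\]
Here the $\bh_S\in\mathbb{C}^{1\times M}$ and $\mathbf{b}_S\in\mathbb{C}^{1\times n}$ are independent standard Brownian motions, and $\bar\bX'$ and $\mathbf{F}$ are evaluated at the current value of the new process.

Write $\mathbf{q}_1=\mathbf{a}+\mathbf{g}+\mathbf{e}$, where
\[
\mathbf{a}=\mathbf{q}_{1-\delta}+(\bH_1-\bH_{1-\delta})\circ\bar\bX_U,\qquad
\mathbf{g}_S=\int_{1-\delta}^1d\mathbf{b}_S\,(\bG_U^{1/2})_S .
\]
Then $\mathbf{g}\sim\CN(0,\delta\bS)$ is independent of $(\bH_1,\mathbf{a})$. By the It\^o isometry, the mean of $\|\mathbf{e}\|^2$, averaged also over $U$ and $W$, is $\int_{1-\delta}^1\Delta_s\,ds$.

We can realize $(\bH,\by)$ as $(\bH_1,\mathbf{q}_1+\bz'')$ with independent $\bz''\sim\CN(0,\bI/2)$. Given all other variables, the divergence between the laws of $\mathbf{g}+\mathbf{e}+\bz''$ and $\mathbf{g}+\bz''$ is $2\|\mathbf{e}\|^2$. By convexity of divergence,
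\begin{equation}\label{eq:coupling}
\E\,\KL\big(P_{\by-\mathbf{a}|\bH,\mathbf{a}}\,\big\|\,\CN(0,\delta\bS+\bI/2)\big)\leq2\E\|\mathbf{e}\|^2 .
\end{equation}
For $\delta=1$, the law of $\mathbf{a}$ given $\bH$ is $\CN(\bH\circ\bar\bX_U,\bQ-\bI/2)$. So \eqref{eq:coarse} follows by data processing.

The entropy difference in \eqref{eq:fine} is $I(\bxi;\by+\bxi|\bH)$. Since $\bxi$ is independent of $(\bH,\mathbf{a},\by)$, this is at most
\[
I(\bxi;\by-\mathbf{a}+\bxi|\bH,\mathbf{a})\leq\E\,\KL\big(P_{\by-\mathbf{a}+\bxi|\bxi,\bH,\mathbf{a}}\,\big\|\,\CN(0,\delta\bS+\bI/2)\big).
\]
The independent centered shift $\bxi$ increases the left side of \eqref{eq:coupling} by exactly $\tr[u\bS(\delta\bS+\bI/2)^{-1}]\leq nu/\delta$. This proves \eqref{eq:fine}.
\end{proof}

Given $U$, the vector $\bH\circ(\bX-\bar\bX_U)$ has covariance $\bS$. The Gaussian entropy bound therefore gives, for all $s$,
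\begin{equation}\label{eq:size}
I(V_s;\cW|U)\leq\E\big[\log\det(\bQ-\bI/2+\bS)-\log\det(\bQ-\bI/2)\big].
\end{equation}

\subsection{Detecting Influence with a Probe}

We next show that any influential variable can be detected by a receiver that does not switch at all. Let $\mu_1\geq\mu_2\geq\cdots$ be the eigenvalues of $\bG_U$, with orthonormal eigenvectors $\mathbf{c}_i$. For $\lambda>0$ let $r_\lambda$ be the number of eigenvalues above $\lambda$. Define the whitened signal
\[
\bX_\lambda=(\bX-\bar\bX_U)\big[\mathbf{c}_1/\sqrt{\mu_1},\ldots,\mathbf{c}_{r_\lambda}/\sqrt{\mu_{r_\lambda}}\big].
\]
Given $U$, it has mean zero and $\E[\bX_\lambda^\dag\bX_\lambda|U]=\bI$. A \emph{probe at level $\lambda$} is
\[
O_\lambda=(\bh,\ \bh\bX_\lambda+\bz'),\qquad\bh\sim\CN(0,\bI_M),\quad\bz'\sim\CN(0,\bI/2).
\]
For side information $V$, put $\bar\bX_\lambda=\E[\bX_\lambda|U,V]$ and $\mathbf{R}_\lambda=\E[(\bX_\lambda-\bar\bX_\lambda)^\dag(\bX_\lambda-\bar\bX_\lambda)|U,V]$. Let $\varphi(\mathbf{A})=\tr(\mathbf{A}-\bI)-\log\det\mathbf{A}$, and define
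\begin{equation}\label{eq:gamma}
\Gamma_\lambda(V|U)=-\E\log\det\frac{\bI+\mathbf{R}_\lambda}2=\E\Big[\varphi\Big(\frac{\bI+\mathbf{R}_\lambda}2\Big)+\frac12\|\bar\bX_\lambda\|^2\Big].
\end{equation}
The two expressions agree by \eqref{eq:variance}.

\begin{lemma}\label{lem:levels}
$\Delta(V|U)\leq12\int_0^\infty\Gamma_\lambda(V|U)\,d\lambda$.
\end{lemma}

\begin{proof}
We have $\int_0^\infty\|\bar\bX_\lambda\|^2d\lambda=\|\bar\bX_{U,V}-\bar\bX_U\|^2$, which accounts for the means. Write $\bG=\bG_U$, $\bG'=\bG_{U,V}$ and $\mathbf{C}=(\bG+\bG')/2$. By \eqref{eq:variance} we may restrict to the range of $\bG$, where $\bG$ is invertible.

First we compare $\bG'$ with $\mathbf{C}$, using the basis of Fuchs and Caves \cite{FC}. Let $\mathbf{A}\succeq0$ solve $\mathbf{A}\bG\mathbf{A}=\bG'$. In an eigenbasis of $\mathbf{A}$ we have $G'_{ii}=A_{ii}^2G_{ii}$, so
\begin{align*}
d^2(\bG',\bG)&\leq\|\bG^{1/2}(\mathbf{A}-\bI)\|^2=\sum_i\big(\sqrt{G'_{ii}}-\sqrt{G_{ii}}\big)^2\\
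&\leq12\sum_i\big(\sqrt{C_{ii}}-\sqrt{G_{ii}}\big)^2\leq12\,d^2(\mathbf{C},\bG).
\end{align*}
The second line uses $|\sqrt a-\sqrt b|\leq(2+\sqrt2)|\sqrt{(a+b)/2}-\sqrt b|$, and then the triangle inequality in each column.

Next we use a triangular coupling, as in \cite{Talagrand}. In the basis $(\mathbf{c}_i)$, write $\bG^{-1/2}\mathbf{C}\bG^{-1/2}=\mathbf{L}^\dag\mathbf{L}$, with $\mathbf{L}$ upper triangular and $L_{ii}>0$. The leading $r_\lambda\times r_\lambda$ block of this matrix is $(\bI+\mathbf{R}_\lambda)/2$. With a single subscript denoting a column, and using $\log x\leq x-1$,
\[
\varphi\Big(\frac{\bI+\mathbf{R}_\lambda}2\Big)=\sum_{i\leq r_\lambda}\big(\|\mathbf{L}_i\|^2-1-2\log L_{ii}\big)\geq\sum_{i\leq r_\lambda}\|(\mathbf{L}-\bI)_i\|^2 .
\]
The integral of the last sum over $\lambda$ is $\sum_i\mu_i\|(\mathbf{L}-\bI)_i\|^2=\|\mathbf{L}\bG^{1/2}-\bG^{1/2}\|^2\geq d^2(\mathbf{C},\bG)$.
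\end{proof}

For $\nu>0$ define the potential $\Psi_\nu(U)=\E\log\det(\bI+\bG_U/\nu)$. With an independent $\bh\sim\CN(0,\bI_M)$, identity \eqref{eq:variance} gives
\begin{equation}\label{eq:drop}
\Psi_\nu(U)-\Psi_\nu(U,V)=\E\,\KL\big(\CN(\bh\bar\bX_{U,V},\nu\bI+\bG_{U,V})\,\big\|\,\CN(\bh\bar\bX_U,\nu\bI+\bG_U)\big).
\end{equation}
In particular, more information never raises $\Psi_\nu$.

\begin{lemma}\label{lem:probe}
For all side information $V$, all $0<\nu\leq\lambda$, and a fresh probe $O_\lambda$,
\[
\Gamma_\lambda(V|U)\leq I(V;O_\lambda|U)+24\big[\Psi_\nu(U)-\Psi_\nu(U,O_\lambda)\big].
\]
\end{lemma}

\begin{proof}
Apply the following operation to both laws in \eqref{eq:drop}. Subtract $\bh\bar\bX_U$, whiten as in the definition of $\bX_\lambda$, and add independent noise of variance $1-\nu/\mu_i\geq0$ to coordinate $i$. The results are $\CN(\bh\bar\bX_\lambda,\bI+\mathbf{R}_\lambda)$ and $\CN(0,2\bI)$, whose expected divergence is \eqref{eq:gamma}. So for every $V$,
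\begin{equation}\label{eq:dpi}
\Gamma_\lambda(V|U)\leq\Psi_\nu(U)-\Psi_\nu(U,V).
\end{equation}

Add noise to the probe to obtain $\mathbf{o}=\bh\bX_\lambda+\bz$ with $\bz\sim\CN(0,\bI)$. Put
\[
\kappa=\E[r_\lambda]\log(2\pi e)-h(\mathbf{o}|\bh,U)=\E\,\KL\big(P_{\mathbf{o}|\bh,U}\,\|\,\CN(0,2\bI)\big).
\]
Since $h(\mathbf{o}|\bh,U,V)\leq\E\log\det\pi e(\bI+\mathbf{R}_\lambda)$,
\[
\Gamma_\lambda(V|U)\leq I(V;\mathbf{o}|\bh,U)+\kappa\leq I(V;O_\lambda|U)+\kappa .
\]
To bound $\kappa$, fix $U$ and apply \eqref{eq:coarse} to the signal $\bX_\lambda$, with a single cell, constant $W$ and $\bQ=\bI$. Then apply Lemma \ref{lem:levels} to the same signal, for which all eigenvalues equal one. Averaging over $U$ gives $\kappa\leq24\int_0^1\Gamma_\lambda(V_s|U)\,ds$. Each of these $V_s$ is a degraded version of $O_\lambda$. By \eqref{eq:dpi} and the monotonicity of $\Psi_\nu$, the integrand is at most $\Psi_\nu(U)-\Psi_\nu(U,O_\lambda)$.
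\end{proof}

\subsection{Proof of Theorem \ref{thm:observer}}

\noindent{\bf Step 1: Design the Observer}

Put $u_j=8^{-j-1}$, and choose an integer $j_*\geq J$ with $1/u_{j_*}\geq2p$. Choose a power of two $\Omega\geq2^{j_*}$ so large that $\Lambda=\Omega-p$ exceeds both $p$ and $\max\|\bX\|^2$. No $\bG_U$ has an eigenvalue above $\Lambda$. The weight $w(\lambda)=\max(1,\sqrt{p/\lambda})$ satisfies $\int_0^\Lambda w=\Omega$.

Starting from $U_0$, obtain $U_{i+1}$ from $U_i$ as follows. Draw $\lambda\in(0,\Lambda)$ with density $w/\Omega$, and append $\lambda$ and a probe $O_\lambda$ defined relative to $U_i$. The observer is $U=U_{(2^J+1)\Omega}$.

A probe carries at most $\E[r_\lambda]\log3$ nats about $\cW$. Also $\int wr_\lambda\,d\lambda\leq\tr\bG_{U_i}+np$, and $\E\,\tr\bG_{U_i}\leq np$. Each step therefore carries at most $(2\log3)np/\Omega$ nats, and
\[
I(U;\cW|U_0)\leq(2\log3)(2^J+1)np\leq3\cdot2^Jnp .
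\]

\medskip\noindent{\bf Step 2: Bound the Total Influence of a Fixed Variable}

Let $\Psi=\int_0^1\Psi_{pv^2}\,dv$. By Jensen's inequality,
\[
0\leq\Psi(U_i)\leq\Psi(U_0)\leq n\int_0^1\log(1+v^{-2})\,dv=n(\log2+\pi/2)<55n/24 .
\]
Average Lemma \ref{lem:probe} over $\nu=pv^2$ with $0<v<1/w(\lambda)$. Since $w\geq1$, this gives
\[
\Gamma_\lambda(V|U_i)\leq w(\lambda)\big\{I(V;O_\lambda|U_i)+24[\Psi(U_i)-\Psi(U_i,O_\lambda)]\big\}.
\]
Integrating over $\lambda$ and using Lemma \ref{lem:levels},
\[
\Delta(V|U_i)\leq12\,\Omega\big\{I(V;U_{i+1}|U_i)+24[\Psi(U_i)-\Psi(U_{i+1})]\big\}.
\]
Now let $V$ be generated from $(\cW,U_{i_0})$ with randomness independent of the later probes. Summing over $i\geq i_0$, the chain rule and data processing give
\begin{equation}\label{eq:total}
\frac1\Omega\sum_{i\geq i_0}\Delta(V|U_i)\leq12\big(I(V;\cW|U_{i_0})+55n\big).
\end{equation}

\medskip\noindent{\bf Step 3: Degrade the Receiver in Stages}

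Fix the partition and $W$. The receiver's observation may carry about $n\log p$ nats, which is too much for a single use of \eqref{eq:total}. So we add noise to it in stages, losing little information about $W$ each time.

For $j=j_*,j_*-1,\ldots,J$ we construct a deterministic index $i_j$ and a covariance $\bQ_j\succeq\bI$ that is a function of $U_{i_j}$. Let $\by_j$ and $V_{j,s}$ be the observations of Lemma \ref{lem:diffusion} with $\bQ=\bQ_j$. We maintain
\begin{align}
I(V_{j,s};\cW|U_{i_j})&\leq n\log(1+1/u_j)\qquad(0\leq s\leq1),\label{eq:inv1}\\
\eta_j:=H(W|\by_j,\bH,U_{i_j})&\leq\eta+n\sum_{l>j}\alpha_l,\qquad\alpha_l=2^{-l}(1+240\,l\,2^{-J}).\label{eq:inv2}
\end{align}
Since $J\geq12$, we have $\sum_{l>J}\alpha_l=2^{-J}(1+240(J+2)2^{-J})\leq2^{1-J}$. Thus \eqref{eq:inv2} implies $\eta_j\leq0.6n$.

Start with $i_{j_*}=0$ and $\bQ_{j_*}=\bI$. Then \eqref{eq:inv2} is immediate, and \eqref{eq:inv1} holds because the right side of \eqref{eq:size} is at most $n\log(1+2p)$.

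Suppose stage $j$ has been constructed. The pair $(\bH,\by_j)$ is a degraded version of $V_{j,1}$, so $H(W|U_{i_j})\leq\eta_j+n\log(1+1/u_j)$. Therefore, as $j\geq12$,
\[
I(W,V_{j,s};\cW|U_{i_j})+55n\leq0.6n+2n\log(1+8^{j+1})+55n\leq10jn .
\]
Apply \eqref{eq:total} to $V=(W,V_{j,s})$ and integrate over $s$. Whenever $\tau\Omega$ is a positive integer and $0<\delta\leq1$, we obtain an index $i$ with $i_j\leq i<i_j+\tau\Omega$ and
\begin{equation}\label{eq:good}
\int_{1-\delta}^1\Delta(W,V_{j,s}|U_i)\,ds\leq\frac{120\,jn\delta}\tau .
\end{equation}

If $j>J$, take $\tau=2^{J-j}$ and $\delta=4^{-j}$, and let $i_{j-1}$ be the resulting index $i$. Let $\bS$ be formed from $\bG_{U_i}$, and set $\bQ_{j-1}=\bQ_j+u_{j-1}\bS$. Since $\bQ_{j-1}-\bI/2\succeq u_{j-1}\bS$, inequality \eqref{eq:size} gives \eqref{eq:inv1} for $j-1$. Adding noise does not reduce entropy, so $h(\by_j|\bH,U_i)\leq h(\by_{j-1}|\bH,U_i)$. Hence
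\begin{align*}
\eta_{j-1}&=H(W|\by_j,\bH,U_i)+I(W;\by_j|\bH,U_i)-I(W;\by_{j-1}|\bH,U_i)\\
&\leq\eta_j+h(\by_{j-1}|\bH,U_i,W)-h(\by_j|\bH,U_i,W)\\
&\leq\eta_j+nu_{j-1}/\delta+240jn\delta/\tau\;=\;\eta_j+n\alpha_j ,
\end{align*}
where the last line uses \eqref{eq:fine} and \eqref{eq:good}. This proves \eqref{eq:inv2} for $j-1$.

\medskip\noindent{\bf Step 4: Remove the Receiver}

At $j=J$, take $\tau=2^J$ and $\delta=1$ in \eqref{eq:good}. The Gaussian law in \eqref{eq:coarse} does not depend on $W$. So at the resulting index, $I(W;\by_J|\bH,U_i)\leq240J2^{-J}n$. The values of $\tau$ used sum to less than $2^J+1$, so $U$ includes $U_i$. Thus
\[
H(W|U)\leq H(W|U_i)\leq\eta_J+240J2^{-J}n\leq\eta+\epsilon_Jn ,
\]
which completes the proof.\hfill\rule{1.5ex}{1.5ex}

\subsection{The Power Needed to Serve $K$ Users}

Fix $J\geq12$ and put
\[
B(p)=\min\big\{K\log(1+p),\ 3\cdot2^Jp+\epsilon_JK\big\}.
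\]

\begin{corollary}\label{cor:users}
Let $\cW=(W_1,\ldots,W_K)$, and let $(\by^{[k]},\bH^{[k]})$ be channels of the form \eqref{eq:channel}.
\begin{enumerate}
\item[(i)] If $\E\|\bX-\bar\bX_{U_0}\|^2\leq np$ and each $\eta^{[k]}=H(W_k|\by^{[k]},\bH^{[k]},U_0)$ is at most $n/2$, then $H(\cW|U_0)\leq nB(p)+\sum_k\eta^{[k]}$.
\item[(ii)] If $\E\|\bX\|^2\leq np$ and the $W_k$ are independent, then $\sum_kI(W_k;\by^{[k]}|\bH^{[k]})\leq nB(p)$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) The first term of $B(p)$ follows from $I(W_k;\by^{[k]}|\bH^{[k]},U_0)\leq n\log(1+p)$. The second follows from Theorem \ref{thm:observer} and $H(\cW|U_0)\leq I(U;\cW|U_0)+\sum_kH(W_k|U)$.

(ii) Take $q$ independent copies of the messages and channels. Together they form channels \eqref{eq:channel} of length $qn$. By Slepian--Wolf binning \cite{SW}, there is a function of $W_k^q$, of entropy at most $qH(W_k|\by^{[k]},\bH^{[k]})+o(q)$, given which receiver $k$ has equivocation $o(q)$. Let $U_0$ consist of these $K$ functions. By independence,
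\[
H(\cW^q|U_0)\geq q\sum_kI(W_k;\by^{[k]}|\bH^{[k]})-o(q).
\]
Apply (i), divide by $q$, and let $q\to\infty$.
\end{proof}

\begin{corollary}
For every $R>0$ there is $c(R)>0$ such that rate $R$ for each of $K$ users requires $P\geq c(R)K$, for all $M$, $N$ and $T_c$. If $M\geq K$ and $T_c$ is a multiple of $T$, then $P=64(e^{2R}-1)K$ suffices.
\end{corollary}

\begin{proof}
Fano's inequality and Corollary \ref{cor:users} give $KR\leq3\cdot2^JP+\epsilon_JK$. Choose $J$ with $\epsilon_J\leq R/2$. For $M\geq K$ we have $K/2\leq D\leq K$, so \eqref{eq:inner} gives each user at least $\frac12\log(1+\frac P{64K})$.
\end{proof}

\section{Outer Bound for the $K$ User $M\times1$ MISO BC at Every SNR}\label{sec:outer}

We now prove the upper bound of Theorem \ref{thm:main}. Corollary \ref{cor:users} is used twice, for the strongest and for the weakest signal levels. Receiver replication handles the levels in between. Fix a sequence of reliable codes, a number $p\in[2,M]$, and $\sigma=P/p$.

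\medskip\noindent{\bf Step 1: Bound the Strongest and Weakest Levels}

Let $\bxi\sim\CN(0,\sigma\bI)$ and $a_k=I(W_k;\by^{[k]}+\bxi|\bH^{[k]})$. After scaling, this is a unit-noise channel with power $P/(1+\sigma)\leq p$. Next let $U_0=\sqrt{M/p}\,\bX+\mathbf{Z}_0$, where $\mathbf{Z}_0$ has i.i.d.\ $\CN(0,1)$ entries. Then $\E\|\bX-\bar\bX_{U_0}\|^2\leq np$. Corollary \ref{cor:users} and Fano's inequality give
\begin{equation}\label{eq:ends}
\sum_ka_k\leq nB(p),\qquad H(\cW|U_0)\leq nB(p)+o(n).
\end{equation}

\medskip\noindent{\bf Step 2: Split the Channel of One Receiver}

Fix $k$. Let $\bH_1,\ldots,\bH_M$ be independent copies of $\bH^{[k]}$, and let $\bz_1,\ldots,\bz_M$ be i.i.d.\ $\CN(0,\bI/2)$. Define
\[
\by_1=\sqrt{1-1/p}\;\bH_1\circ\bX+\bz_1,\qquad\by_i=\sqrt{1/p}\;\bH_i\circ\bX+\bz_i\quad(2\leq i\leq M).
\]
All information quantities below are conditioned on these channels. The sum $\by=\by_1+\by_2$ is a copy of receiver $k$'s output. Since $h(\by)\leq h(\by+\bxi)$ and $\bxi$ is independent of everything else,
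\begin{align}
nR_k-o(n)\leq I(W_k;\by)&\leq a_k+I(\bxi;\by+\bxi|W_k)\notag\\
&\leq a_k+h(\by_2+\bxi|W_k,\by_1)-h(\by_2|W_k,\by_1)\notag\\
&\leq a_k+n\log(1+4\sigma)-I(\bX;\by_2|W_k,\by_1).\label{eq:second}
\end{align}
The last line holds because $\by_2+\bxi$ has power at most $2\sigma+\frac12$ per slot, while $\bz_2$ has power $\frac12$.

The SNR of $\by_1$ is $2(1-1/p)\in[1,2]$ times that of $\by$. So $I(W_k;\by_1)\geq nR_k-o(n)$, and
\begin{equation}\label{eq:first}
I(\bX;\by_1|W_k)\leq n\log(1+2P)-nR_k+o(n).
\end{equation}

\medskip\noindent{\bf Step 3: Recover All Messages}

In each slot, zero forcing on $\by_1,\ldots,\by_M$ estimates $\mathbf{x}(t)$ with error covariance at most $\frac p2(\mathbf{F}^\dag\mathbf{F})^{-1}$, where $\mathbf{F}$ is as in \eqref{eq:wishart}. By the Gaussian entropy bound, Jensen's inequality and \eqref{eq:wishart},
\begin{align}
I(\bX;U_0|\by_1,\ldots,\by_M,W_k)&\leq n\E\big[\log\det(\mathbf{F}^\dag\mathbf{F}+\tfrac M2\bI)-\log\det\mathbf{F}^\dag\mathbf{F}\big]\notag\\
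&\leq nM(1+\log\tfrac32)\leq1.41\,nM .\label{eq:zf}
\end{align}
Given $\bX$, the pairs $(\bH_i,\by_i)$ with $i\geq2$ are i.i.d. Therefore
\begin{align*}
n(R_\Sigma-R_k)=H(\cW|W_k)\leq{}&I(\bX;\by_1|W_k)+(M-1)I(\bX;\by_2|W_k,\by_1)\\
&+I(\bX;U_0|\by_1,\ldots,\by_M,W_k)+H(\cW|U_0).
\end{align*}
Substitute \eqref{eq:ends}--\eqref{eq:zf}. Since $1+2P\leq M(1+4\sigma)$ and $\log M\leq0.37M$,
\[
R_\Sigma+(M-1)R_k\leq M\big(\log(1+4\sigma)+1.78\big)+B(p)+(M-1)\frac{a_k}n+o(1).
\]
Average over $k$, use \eqref{eq:ends} again, and multiply by $K/(M+K-1)$. This gives
\begin{equation}\label{eq:outer}
C_\Sigma\leq D\big(\log(1+4P/p)+1.78\big)+B(p).
\end{equation}

Finally take $J=12$ and $p=\max(2,D/12288)$, which lies in $[2,M]$. If $p=2$, then $B(p)\leq K\log3$. Otherwise $B(p)\leq D+\epsilon_{12}K$. In both cases $B(p)\leq1.74K$. Also $\log(1+4P/p)\leq\log(1+P/D)+10.81$. Hence
\[
C_\Sigma\leq D\log(1+P/D)+12.59D+1.74K\leq D\log(1+P/D)+15K ,
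\]
and Theorem \ref{thm:main} is proved.\hfill\rule{1.5ex}{1.5ex}

\medskip\noindent{\it Remark:} With $p=2$, inequality \eqref{eq:outer} is the replication bound $D\log(1+P)+O(K)$ and does not need Theorem \ref{thm:observer}. The observer is what allows $p$ to be of order $D$.

\section{Conclusion}

The sum capacity of the blind MISO BC, and of the corresponding $X$ network, is $D\log(1+P/D)$ to within a universal constant per user. For $M=K$, the loss relative to perfect CSIT is therefore about half of the DoF together with a factor of order $K$ in power. The second factor of $K$ paid by the original scheme is removed by random beamforming coefficients.

Several limitations remain. The constants were not optimized, and the upper bound improves numerically on receiver replication only in large networks. The gap is constant per user, which is weaker than constant per DoF when $K$ is much larger than $M$. As in \cite{WGJ}, the supersymbol length is exponential in $K$. The outer bound uses Gaussian fading and switching patterns that do not depend on the channel. It would be interesting to approximate the whole capacity region, and to find the sum capacity when there are fewer modes than antennas. Theorem \ref{thm:observer} applies to both problems without change.

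\end{document}
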